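\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
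\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}

\title{On torsion divisors in \'etale covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H30; Secondary 11G30, 14G40, 14H40, 11G20}

\begin{document}

\begin{abstract}
Let~$X$ be a smooth projective curve of genus at least~$2$ over an algebraically closed field.
In characteristic~$0$, we show that if~$N$ is a large prime power, then no two distinct points of the
maximal abelian \'etale cover of~$X$ of exponent~$N$ differ by a torsion divisor class.
The same holds for effective divisors of bounded degree.
In characteristic~$p$, given two distinct points of~$X$ and a prime $\ell\neq p$, we find an \'etale cover on which
no integer prime to~$\ell$ kills the difference of two points above them.
The first result answers a question of Bresciani. The second answers its companion question away from~$p$.
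\end{abstract}

\maketitle

\section{Introduction}

Let~$X$ be a smooth projective connected curve of genus $g\geq 2$ over an algebraically closed field of characteristic~$0$.
Manin and Mumford conjectured, and Raynaud~\cite{raynaud} proved, that the map
\begin{equation}
\label{intromap}
X \longrightarrow \Pic(X)\otimes_\Z\Q, \qquad x \longmapsto [x]
\end{equation}
has finite fibres. These fibres are the \emph{torsion packets} of~$X$.
By a theorem of Baker and Poonen~\cite{bakerpoonen}, all but finitely many of them consist of a single point if $g \geq 4$.
Nevertheless~(\ref{intromap}) often fails to be injective. It contracts, for instance, the set of Weierstrass points of a hyperelliptic curve
and the set of cusps of a modular curve.

In his work on the section conjecture for the toric fundamental group, Bresciani studied how far two given points
can be pulled apart by passing to an \'etale cover. He proved in~\cite[\S1.4]{bresciani} that for any distinct $x_1,x_2 \in X$
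and any $n\geq 2$, there is a finite \'etale cover $Y \to X$ such that
\begin{equation}
\label{introsep}
m\,([y_1]-[y_2]) \neq 0 \quad\text{in } \Pic(Y)
\end{equation}
for all $y_1,y_2\in Y$ above $x_1,x_2$ and all~$m$ prime to~$n$.
His proof goes through anabelian geometry over $p$-adic fields. It allows $[y_1]-[y_2]$ to be torsion on every cover,
of ever larger order. He asked whether this class can in fact be made to have infinite order, and whether his theorem remains
true in positive characteristic. These two questions are the subject of this note.

The first one is answered affirmatively in~\S\ref{seczero}. The cover can be taken abelian and independent of the points.
Write~$X_N$ for the maximal abelian \'etale cover of~$X$ of exponent~$N$. We prove (Theorem~\ref{thmzero}) that
for every large enough prime power~$N$, all torsion packets of~$X_N$ are trivial. More generally, given~$d$ and a finite set $S \subset X$,
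if~$N$ is large enough then effective divisors of degree at most~$d$ on~$X_N$ are determined by their classes in $\Pic(X_N)\otimes_\Z\Q$,
and any~$d$ distinct points above~$S$ are linearly independent in this vector space.

These statements follow from one inequality, satisfied by all principal divisors on~$X_N$ when~$X$ is defined over a number field (Theorem~\ref{thmineq}).
We obtain it by applying the product formula to the leading coefficients of a rational function.
The places dividing~$N$ contribute a term of size $\log N$, because multiplication by~$N$ on the Jacobian of~$X$ contracts tangent vectors at these places.
The main point is that the potential-theoretic error terms, at the archimedean places and at the places of bad reduction, are bounded independently of~$N$.
The reason is that the Galois group $(\Z/N\Z)^{2g}$ of the cover has rank at least~$3$.

Two other results point in a similar direction. Landesman and Poonen~\cite{lp} show that on any complex curve~$X$ of genus $\geq 2$ there is a point~$x$
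such that no connected finite \'etale cover of $X \setminus \{x\}$ carries a nonconstant invertible function; their theorem concerns all covers, but the point is not prescribed.
Porowski~\cite{porowski} separates prescribed points, in characteristic~$0$ and after an \'etale cover, by the isogeny classes of the Jacobians in a family of curves.

Bresciani's second question is taken up in~\S\ref{secp}. In characteristic $p>0$ one cannot ask for infinite order, since
over~$\overline\F_p$ every divisor class of degree~$0$ is torsion. We show (Theorem~\ref{thmp}) that~(\ref{introsep}) can still be achieved
for every~$n$ which is not a power of~$p$. The proof is independent of~\S\ref{seczero}: it compares the Frobenius elements attached to~$x_1$ and~$x_2$ in the fundamental group
by means of character sums. We do not settle the case where~$n$ is a power of~$p$.

\section{Torsion divisors on abelian covers in characteristic zero}
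\label{seczero}

Curves will always be smooth, projective and geometrically connected.
Let~$X$ be a curve of genus $g \geq 2$ over a field of characteristic~$0$. We assume that~$X$ has a rational point and use it to define
an embedding $\iota\colon X \to J$ into the Jacobian.
For $N \geq 1$, let $X_N \subset J$ be the inverse image of~$\iota(X)$ under multiplication by~$N$, and let $\pi \colon X_N \to X$ be the induced map.
Over an algebraic closure of the ground field, $X_N$ is the maximal connected abelian \'etale cover of~$X$ of exponent~$N$.
Its Galois group is $G=J[N]\simeq(\Z/N\Z)^{2g}$.
For $y,y' \in X_N$, the notation $y-y'$ refers to a point of~$J$, whereas $[y]-[y']$ is a divisor on~$X_N$.

\begin{thm}
\label{thmzero}
Let~$X$ be a curve of genus $\geq 2$ over an algebraically closed field of characteristic~$0$.
Let $S \subset X$ be a finite set of closed points and let $d \geq 1$. For every large enough prime power~$N$, the following hold.
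\begin{enumerate}
\item[(i)] Distinct effective divisors of degree at most~$d$ on~$X_N$ have distinct classes in $\Pic(X_N)\otimes_\Z\Q$.
\item[(ii)] Every subset of $\pi^{-1}(S)$ with at most~$d$ elements is linearly independent in $\Pic(X_N)\otimes_\Z\Q$.
\end{enumerate}
\end{thm}

For $d=1$, assertion~(i) says that $[y_1]-[y_2]$ has infinite order whenever~$y_1$ and~$y_2$ are distinct points of~$X_N$.
This answers the question of~\cite[\S1.4]{bresciani} in characteristic~$0$, for all pairs $(x_1,x_2)$ at once.

We shall derive Theorem~\ref{thmzero} from an arithmetic statement. Suppose that~$X$ is defined over a number field~$k$ and fix a basis
$\omega_1,\dots,\omega_g$ of $H^0(X,\Omega^1_X)$. For $x \in X(\bar k)$, let $h(x)\geq 0$ be the absolute logarithmic Weil height of the image of~$x$
under the canonical morphism $(\omega_1:\dots:\omega_g)\colon X \to \mathbf P^{g-1}$.

\begin{thm}
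\label{thmineq}
There is a constant~$C$, depending only on~$X$, $\iota$ and the~$\omega_j$, with the following property.
Let~$N$ be a prime power and let $\sum_i a_i[y_i]$ be a nonzero principal divisor on $X_N \otimes_k \bar k$, the points~$y_i$ being distinct and the integers~$a_i$ nonzero.
Set $x_i=\pi(y_i)$. Then
\begin{equation}
\label{mainineq}
\sum_i a_i^2\,\big(\log N+h(x_i)\big) \;\leq\; C\,\Big(\sum_i |a_i|\Big)^{2}\Big(1+\frac{\max_i h(x_i)}{N^2}\Big).
\end{equation}
\end{thm}

The proof amounts to writing the N\'eron pairing of a principal divisor with itself, which is zero, as a sum of local terms.
Normalising these terms by tangent vectors is a classical device (see~\cite{gross}), and their interpretation as energies on reduction graphs
goes back to Chinburg and Rumely~\cite{cr} and to Zhang~\cite{zhang}.
Lemma~\ref{lemtorus} below is a well-known finite form of the transience of~$\Z^n$ for $n \geq 3$; for the corresponding property of abelian covers of compact manifolds, see
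Lyons and Sullivan~\cite{ls}. We work directly with a rational function and do not need the results of these papers.

\begin{proof}[Proof of Theorem~\ref{thmineq}]
After enlarging~$k$, we may assume that~$X$ has semistable reduction everywhere.
The N\'eron model~$\cJ$ of~$J$ over the ring of integers of~$k$ then has semi-abelian reduction.
We identify the~$\omega_j$ with invariant forms on~$J$. Multiplying them all by the same integer, which does not change~$h$, we may assume that they extend to~$\cJ$.
We also cover the zero section of~$\cJ$ by finitely many affine open subsets~$\cU$ and choose, on each of them, finitely many generators~$f$ of the ideal of the zero section.
From now on the letter~$C$ stands for positive constants which depend only on~$X$ and on these choices. Its value may change from line to line.

Let~$u$ be a rational function with divisor $\sum_i a_i[y_i]$, and set $A=\sum_i|a_i|$.
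Let~$L/k$ be a finite extension over which~$u$ and the~$y_i$ are defined.
For a place~$v$ of~$L$, let $|\cdot|_v$ be the absolute value which extends the usual one on~$\Q_v$, and set $n_v=[L_v:\Q_v]/[L:\Q]$.

Choose a nonzero tangent vector~$\tau_i$ to~$X_N$ at~$y_i$, defined over~$L$. Let $c_i \in L^\star$ be the value at~$y_i$ of $u/z^{a_i}$, where~$z$ is any local
parameter at~$y_i$ with $dz(\tau_i)=1$. Set
\begin{equation}
\label{normtau}
\|\tau_i\|_v=\max_j |\omega_j(\iota_*\pi_*\tau_i)|_v=|N|_v\max_j|\omega_j(\tau_i)|_v .
\end{equation}
In the last expression~$\tau_i$ is viewed as a tangent vector to~$J$. By the definition of~$h$,
\begin{equation}
\label{sumtau}
\sum_v n_v \log\|\tau_i\|_v=h(x_i).
\end{equation}

To measure how close a nonzero point $P \in J(L)$ is to the origin, we set
$$
\lambda_v(P)=\sum_{(\cU,f)} \max\big(0,-\log|f(P)|_v\big),
$$
where the sum runs over the chosen pairs $(\cU,f)$ such that $P \in \cU(L)$ and $f(P)\neq 0$.
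Then $\sum_v n_v\lambda_v(P)$ is the sum of the heights of the numbers~$f(P)$.
Let~$\hat h$ be the N\'eron--Tate height attached to a symmetric ample line bundle on~$J$.
The functoriality of heights (see~\cite[Part~B]{hs}) gives $\sum_v n_v\lambda_v(P)\leq C(1+\hat h(P))$. As~$\Omega^1_X$ is ample, it also gives
$\hat h(\iota(x))\leq C(1+h(x))$. Since $N(y_i-y_j)=\iota(x_i)-\iota(x_j)$ and~$\hat h$ is a positive semidefinite quadratic form, we find that for $i\neq j$,
\begin{equation}
\label{sumlambda}
\sum_v n_v\lambda_v(y_i-y_j)\leq C\Big(1+\frac{h(x_i)+h(x_j)}{N^2}\Big).
\end{equation}

We are going to bound from above, for each place~$v$, the quantity
$$
E_v=-\sum_i a_i\log|c_i|_v+\sum_i a_i^2\log\|\tau_i\|_v-\sum_{i\neq j}|a_ia_j|\,\lambda_v(y_i-y_j).
$$
It does not depend on the~$\tau_i$, since multiplying~$\tau_i$ by a scalar~$b$ multiplies~$c_i$ by~$b^{a_i}$.
We write $\osc F=\max F-\min F$ for the oscillation of a real function~$F$.

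\begin{lem}
\label{lemtorus}
Let $e_1,\dots,e_{2g}$ be a basis of the $\Z/N\Z$-module~$G$. Every function $F\colon G \to \R$ satisfies
$$
(\osc F)^2 \leq C \sum_{j=1}^{2g}\sum_{\sigma \in G}\big(F(\sigma+e_j)-F(\sigma)\big)^2.
$$
\end{lem}

\begin{proof}
Write $F=\sum_m \hat F(m)\chi_m$, where~$m$ runs through $\Z^{2g}\cap(-N/2,N/2]^{2g}$ and~$\chi_m$ is the character with $\chi_m(e_j)=\exp(2\pi\sqrt{-1}\, m_j/N)$.
We have $|\chi_m(e_j)-1|\geq 4|m_j|/N$. By Parseval's identity, the double sum is therefore at least $16N^{2g-2}\sum_m|m|^2|\hat F(m)|^2$.
On the other hand $\osc F\leq 2\sum_{m\neq 0}|\hat F(m)|$. Since $2g\geq 3$, we have $\sum_{m\neq 0}|m|^{-2}\leq CN^{2g-2}$,
and the Cauchy--Schwarz inequality gives the result.
\end{proof}

Let~$v$ be a finite place. Let $X^\an$ and~$X_N^\an$ be the Berkovich curves attached to~$X$ and~$X_N$ over the completion~$\C_v$ of an algebraic closure of~$L_v$,
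metrised by means of the valuation $-\log|\cdot|_v$. We use the following facts about the skeleta of curves over~$\C_v$; these skeleta are compact connected metric graphs.
\begin{enumerate}
\item[(a)] The genus of a curve is the sum of the first Betti number of any of its skeleta and of the genera of the residue curves at the points of type~$2$ of this skeleton.
In genus $\geq 2$ there is a smallest skeleton, that of the stable model \cite[\S4]{bpr}.
\item[(b)] For a finite morphism of curves, there is a skeleton~$\Sigma$ of the target whose inverse image~$\Sigma'$ is a skeleton of the source.
For suitable vertex sets, each edge of~$\Sigma'$ maps onto an edge of~$\Sigma$ by a dilation with a positive integer factor, and the factors of the edges above a given edge
add up to the degree \cite[Th.~A]{abbr}.
\item[(c)] If~$\Sigma'$ is a skeleton of~$X_N^\an$, with retraction $r\colon X_N^\an\to\Sigma'$, then $\varphi=-\log|u|$ is piecewise affine on~$\Sigma'$, and
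$\int_{\Sigma'}\varphi'\psi'=\sum_i a_i\,\psi(r(y_i))$ for every continuous piecewise affine function~$\psi$ on~$\Sigma'$.
This is the slope formula \cite[Th.~5.15]{bpr} after an integration by parts.
\end{enumerate}
Let~$\Gamma_v$ be the smallest skeleton of~$X^\an$ and~$\ell_v$ its total length.
The number~$\ell_v$ depends only on the place of~$k$ below~$v$, and it vanishes if~$X$ has good reduction there.
By~(b), the set $\Gamma'_v=\pi^{-1}(\Gamma_v)$ is a subgraph of a skeleton~$\Sigma'$ of~$X_N^\an$. The group~$G$ acts on it with quotient~$\Gamma_v$.

\begin{lem}
\label{lemosc}
The oscillation of $\varphi=-\log|u|$ on~$\Gamma'_v$ is at most $C\ell_vA$.
\end{lem}

\begin{proof}
We first check that~$\Gamma'_v$ is connected. The abelian group~$G$ permutes its connected components transitively. Let~$G_0$ be their common stabiliser
and~$m$ the index of~$G_0$. The inverse image of~$\Gamma_v$ in the curve $X_N/G_0$ is a disjoint union of~$m$ copies of~$\Gamma_v$.
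It is contained in a skeleton, by~(b), and the residue curve at each of its points has genus at least that of the residue curve below.
By~(a), the genus of $X_N/G_0$ is at least~$mg$. By the Riemann--Hurwitz formula, it equals $m(g-1)+1$. Hence $m=1$.
This proves the lemma if $\ell_v=0$, as~$\Gamma'_v$ is then a point.

Let~$\alpha$ and~$\beta$ be the minimum and the maximum of~$\varphi$ on~$\Gamma'_v$, and set $\cE=\int_{\Gamma'_v}(\varphi')^2$.
Apply~(c) to $\psi=\max(\alpha,\min(\beta,\varphi))$. We have $\varphi'\psi'=(\psi')^2$ on~$\Sigma'$, and $\psi=\varphi$ on~$\Gamma_v'$. As $\sum_i a_i=0$, we obtain
\begin{equation}
\label{energyfinite}
\cE\leq A\,(\beta-\alpha).
\end{equation}

Subdivide~$\Gamma_v$, and~$\Gamma'_v$ accordingly, so that~$\varphi$ is affine on every edge of~$\Gamma'_v$.
By lifting a spanning tree of~$\Gamma_v$ and then the remaining edges, we find a connected subgraph $\Phi\subset\Gamma'_v$ which contains exactly one edge above each edge of~$\Gamma_v$.
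We claim that any two vertices $\xi,\xi'$ of~$\Phi$ satisfy
\begin{equation}
\label{pathbound}
\sum_{\sigma\in G}\big(\varphi(\sigma\xi)-\varphi(\sigma\xi')\big)^2\leq \ell_v\,\cE.
\end{equation}
Join~$\xi$ to~$\xi'$ by a simple path in~$\Phi$. Its edges~$e$ have distinct images in~$\Gamma_v$. Denote by~$\delta(e)$ the increment of~$\varphi$ along an edge~$e$.
By the Cauchy--Schwarz inequality, the left-hand side of~(\ref{pathbound}) is at most
$$
\ell_v\sum_{e}\sum_{\sigma\in G}\frac{\delta(\sigma e)^2}{\len(\pi(e))}.
$$
If the stabiliser of~$e$ has order~$m_e$, then each edge above~$\pi(e)$ occurs~$m_e$ times among the~$\sigma e$, and by~(b) its length is $\len(\pi(e))/m_e$.
The inner sum is thus the integral of~$(\varphi')^2$ over the edges above~$\pi(e)$. This proves~(\ref{pathbound}).

The translates of~$\Phi$ cover the connected graph~$\Gamma'_v$, so the elements $s \in G$ such that $s\Phi\cap\Phi\neq\varnothing$ generate~$G$.
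As~$N$ is a prime power, the ring $\Z/N\Z$ is local, and these elements include a basis $e_1,\dots,e_{2g}$ of~$G$.
Fix a vertex~$\xi_0$ of~$\Phi$ and set $F(\sigma)=\varphi(\sigma\xi_0)$. For each~$j$ there are vertices $\xi,\xi'$ of~$\Phi$ with $\xi=e_j\xi'$.
Applying~(\ref{pathbound}) to $(\xi_0,\xi)$ and to $(\xi_0,\xi')$ gives
$\sum_\sigma(F(\sigma+e_j)-F(\sigma))^2\leq 4\ell_v\cE$. Hence $(\osc F)^2\leq C\ell_v\cE$ by Lemma~\ref{lemtorus}.
Finally, every vertex of~$\Gamma'_v$ has the form~$\sigma\xi$ with $\xi\in\Phi$, and $(\varphi(\sigma\xi)-F(\sigma))^2\leq\ell_v\cE$ by~(\ref{pathbound}).
Therefore $(\beta-\alpha)^2\leq C\ell_v\cE$. Together with~(\ref{energyfinite}), this proves the lemma.
\end{proof}

\begin{lem}
\label{lemfinite}
If~$v$ is finite, then $E_v\leq \big(\sum_i a_i^2\big)\log|N|_v+C\ell_vA^2$.
\end{lem}

\begin{proof}
Let~$R$ be the ring of integers of~$L_v$. Let~$\cJ'$ be the N\'eron model of~$J$ over~$R$, and let~$\cX$ be the smooth locus of the minimal regular model of~$X$ over~$R$.
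Since the reduction is semi-abelian, $\cJ\otimes R$ is an open subgroup scheme of~$\cJ'$, and multiplication by~$N$ on~$\cJ'$ is flat and quasi-finite
\cite[\S\S7.3--7.4]{blr}. The map~$\iota$ extends to a morphism $\cX\to\cJ'$. Let~$\cW$ be the normalisation of the fibre product of this morphism with multiplication by~$N$.
It is a normal integral scheme, flat and of finite type over~$R$, with generic fibre $X_N\otimes_k L_v$. It is quasi-finite over~$\cX$, and the inclusion $X_N\subset J$ extends to a morphism $\cW\to\cJ'$.

Each irreducible component~$w$ of the special fibre of~$\cW$ defines an absolute value $|\cdot|_w$ on $L_v(X_N)$ which extends $|\cdot|_v$.
By quasi-finiteness, $w$ dominates a component of the special fibre of~$\cX$. The minimal regular model and the stable model have the same skeleton, up to subdivision.
Hence $|\cdot|_w$ is induced by a point of~$\Gamma'_v$.

Fix~$i$ with $a_i>0$. The points~$x_i$ and~$y_i$ extend to sections of~$\cX$ and of~$\cJ'$, so~$y_i$ extends to a section of~$\cW$.
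Let $P\in\cW$ be the closed point of this section and $\bar y_i$ its image in~$\cJ'$. For each~$j$ with $a_j>0$ we choose an element~$t_j$ of the local ring of~$\cJ'$ at~$\bar y_i$, as follows.

If $j=i$, pick among $\omega_1,\dots,\omega_g$ a form~$\omega$ which attains the maximum in~(\ref{normtau}). It defines an element of the conormal module of the section~$y_i$ of~$\cJ'$.
Let~$t_i$ be a lift of this element to the ideal of the section. Then $t_i(y_i)=0$ and $|dt_i(\tau_i)|_v=\|\tau_i\|_v/|N|_v$.

If $j\neq i$ and~$y_j$ specialises to~$\bar y_i$, then $y_i-y_j$ specialises to the origin. It therefore lies in~$\cU(R)$ for one of our open sets~$\cU$,
and one of the chosen generators~$f$ does not vanish at this nonzero point. Set $t_j(y)=f(y-y_j)$. Then $t_j(y_j)=0$ and $-\log|t_j(y_i)|_v\leq\lambda_v(y_i-y_j)$.

For the remaining~$j$, set $t_j=1$.

Consider the rational function $T=u^{-1}\prod_{a_j>0}t_j^{a_j}$ on~$\cW$. By construction, it has no pole along a horizontal prime divisor through~$P$.
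Let~$B$ be the maximum of~$|T|_w$ over the components~$w$ through~$P$, and choose $e\geq 1$ and $b\in L_v^\star$ with $B^e=|b|_v$.
Then $T^e/b$ has no pole through~$P$. By normality it is regular at~$P$, so that $|T(y_i)|_v\leq B$.
Since $|t_j|_w\leq 1$ for these~$w$, we have $\log B\leq\max_{\Gamma'_v}\varphi$. Moreover
$T(y_i)=c_i^{-1}\,dt_i(\tau_i)^{a_i}\prod_{j\neq i,\,a_j>0}t_j(y_i)^{a_j}$. It follows that
$$
-\log|c_i|_v+a_i\log\|\tau_i\|_v-\sum_{j\neq i}|a_j|\,\lambda_v(y_i-y_j)\;\leq\; a_i\log|N|_v+\max_{\Gamma'_v}\varphi .
$$
When $a_i<0$, the same argument applied to~$u^{-1}$ gives this inequality with $c_i$, $a_i$, $\varphi$ replaced by $c_i^{-1}$, $-a_i$, $-\varphi$.
Multiply the $i$th inequality by~$|a_i|$ and sum over~$i$. The positive~$a_i$ add up to~$A/2$, and the negative ones to~$-A/2$. We obtain
$$
E_v\leq\Big(\sum_i a_i^2\Big)\log|N|_v+\frac A2\,\osc\big(\varphi|_{\Gamma'_v}\big),
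$$
and Lemma~\ref{lemosc} completes the proof.
\end{proof}

\begin{lem}
\label{leminfinite}
If~$v$ is archimedean, then $E_v\leq CA^2$.
\end{lem}

\begin{proof}
Embed~$L$ in~$\C$ according to~$v$ and regard~$X$ and~$X_N$ as hyperbolic Riemann surfaces. Only finitely many surfaces~$X$ arise in this way.
Fix $r>0$ smaller than the injectivity radius of~$X$. Let~$y$ be a point of~$X_N$, or of its universal cover, the unit disc~$\mathbf D$.
Let~$z_y$ be a biholomorphic map from the hyperbolic disc of centre~$y$ and radius~$r$ onto the unit disc, with $z_y(y)=0$. It is unique up to a rotation.
Let~$\mu_y$ be the pullback by~$z_y$ of the Lebesgue measure, normalised to have mass~$1$, and set
$$
\eta_y=-\log|z_y|-\tfrac12\big(1-|z_y|^2\big).
$$
We extend~$\mu_y$ and~$\eta_y$ by zero. Then $\eta_y\geq 0$, and $-\Delta\eta_y=2\pi(\delta_y-\mu_y)$ as distributions.
Write $z_i,\mu_i,\eta_i$ for $z_{y_i},\mu_{y_i},\eta_{y_i}$, and set
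$$
\mu=\sum_i a_i\mu_i,\qquad \psi=-\log|u|-\sum_i a_i\eta_i .
$$
We have $-\Delta\psi=2\pi\mu$. As~$\mu$ has bounded density, $\psi$ is of class~$C^1$, and its Dirichlet integral is
$\cE=\int_{X_N}|\nabla\psi|^2=2\pi\int\psi\,d\mu$.

Let us show that $\cE\leq CA^2$. Let $p\colon\mathbf D\to X_N$ be a lift of a fixed uniformisation of~$X$.
Let $\gamma_1,\dots,\gamma_{2g}$ be standard generators of the fundamental group of~$X$, acting on~$\mathbf D$. Their images $e_1,\dots,e_{2g}$ form a basis of~$G$.
Choose, independently of~$N$, a compact set $\Phi\subset\mathbf D$ which maps onto~$X$ and contains~$0$ and the $\gamma_j(0)$, and a relatively compact open disc $\Omega\subset\mathbf D$
which contains the support of~$\mu_x$ for all $x\in\Phi$. For $\sigma\in G$, set $\psi_\sigma=\psi\circ\sigma\circ p$ and $\cE_\sigma=\int_\Omega|\nabla\psi_\sigma|^2$.
The fibres of $\Omega\to X$ have bounded cardinality, so $\sum_\sigma\cE_\sigma\leq C\cE$.
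The measures~$\mu_x$ with $x\in\Phi$ have uniformly bounded densities, so the Poincar\'e inequality on~$\Omega$ gives
\begin{equation}
\label{poincare}
\Big(\int\psi_\sigma\,d\mu_x-\int\psi_\sigma\,d\mu_0\Big)^2\leq C\,\cE_\sigma\qquad\text{for all } x\in\Phi .
\end{equation}
Set $F(\sigma)=\int\psi_\sigma\,d\mu_0$. Then $F(\sigma+e_j)=\int\psi_\sigma\,d\mu_{\gamma_j(0)}$. By~(\ref{poincare}) and Lemma~\ref{lemtorus}, we have $(\osc F)^2\leq C\cE$.
Each~$y_i$ has the form $\sigma(p(x))$ with $x\in\Phi$. Using~(\ref{poincare}) again, we see that all the numbers $\int\psi\,d\mu_i$ lie in an interval of length~$C\sqrt\cE$.
As $\sum_i a_i=0$, we get $\cE=2\pi\int\psi\,d\mu\leq CA\sqrt\cE$, whence $\cE\leq CA^2$.

Since~$E_v$ is unchanged when the~$\tau_i$ are multiplied by nonzero complex numbers, we may assume that $dz_i(\tau_i)=1$. Then $\|\tau_i\|_v\leq C$, by the compactness of~$X$.
Evaluating~$\psi$ at~$y_i$ gives
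$$
-\log|c_i|_v=\psi(y_i)-\frac{a_i}2+\sum_{j\neq i}a_j\eta_j(y_i).
$$
By Green's formula, $\psi(y_i)=\int\psi\,d\mu_i+\int\eta_i\,d\mu$. The last integral is at most~$CA$ in absolute value, since~$\eta_i$ is integrable and the densities of the~$\mu_j$ are bounded.
Hence
\begin{equation}
\label{archbound}
-\sum_i a_i\log|c_i|_v\leq\frac{\cE}{2\pi}+CA^2+\sum_{i\neq j}|a_ia_j|\,\eta_j(y_i).
\end{equation}

It remains to see that $\eta_j(y_i)\leq\lambda_v(y_i-y_j)+C$. We may assume that~$y_i$ lies in the domain of~$z_j$. Give~$J(\C)$ a translation-invariant Riemannian metric.
The composite of the inclusion $X_N\subset J$ with multiplication by~$N$ is $\iota\circ\pi$, and~$\pi$ is a local isometry. This inclusion is therefore Lipschitz with a constant independent of~$N$,
and $\dist(y_i-y_j,0)\leq C|z_j(y_i)|$. On the other hand, every nonzero $P\in J(L)$ satisfies $\exp(-\lambda_v(P))\leq C\dist(P,0)$.
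Indeed, outside a fixed small neighbourhood of the origin this holds because $\lambda_v\geq 0$, and inside it one of the chosen functions~$f$ satisfies $0<|f(P)|_v\leq C\dist(P,0)$.
Thus $\eta_j(y_i)\leq-\log|z_j(y_i)|\leq\lambda_v(y_i-y_j)+C$, and the lemma follows from~(\ref{archbound}).
\end{proof}

We can now add up the local estimates. We have $\sum_{v\nmid\infty}n_v\log|N|_v=-\log N$, and the finite sum $\sum_{v\nmid\infty}n_v\ell_v$ does not depend on~$L$.
Lemmas~\ref{lemfinite} and~\ref{leminfinite} therefore give
$$
\sum_v n_vE_v\leq-\sum_i a_i^2\log N+CA^2 .
$$
The product formula for the~$c_i$, combined with~(\ref{sumtau}) and~(\ref{sumlambda}), gives
$$
\sum_v n_vE_v\geq\sum_i a_i^2\,h(x_i)-CA^2\Big(1+\frac{\max_i h(x_i)}{N^2}\Big).
$$
These two inequalities imply~(\ref{mainineq}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmzero}]
Let~$K$ be the ground field, and suppose first that $K=\overline\Q$. Both sides of~(\ref{mainineq}) are homogeneous of degree~$2$ in the~$a_i$.
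So~(\ref{mainineq}) holds for every nonzero divisor $\sum_i a_i[y_i]$ on~$X_N$ whose class is torsion.
Set $H=\max_i h(x_i)$. If~(i) fails, there is such a divisor with $\sum_i|a_i|\leq 2d$, and then
$$
\log N+H\leq 4d^2C\,(1+H/N^2).
$$
As $H \geq 0$, this is impossible once $\log N>4d^2C$. If~(ii) fails, there is such a divisor supported on at most~$d$ points of $\pi^{-1}(S)$.
Then $(\sum_i|a_i|)^2\leq d\sum_i a_i^2$, so that $\log N\leq dC(1+\max_{x\in S}h(x))$. This again bounds~$N$.

In general, choose a finitely generated $\Q$-subalgebra of~$K$ over which~$X$ has a smooth projective model, the base point extends to a section, and the points of~$S$ extend to disjoint sections.
Choose a homomorphism from this algebra to~$\overline\Q$ and extend it to a place of~$K$ with values in~$\overline\Q$.
Over the valuation ring of this place, $X$ has a smooth projective model with special fibre~$\bar X$, and~$X_N$ extends to a finite \'etale cover of this model with special fibre~$\bar X_N$.
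Take~$N$ so large that~(i) and~(ii) hold for~$\bar X$ and the specialisation of~$S$.

Distinct points of $\pi^{-1}(S)$ have distinct specialisations, and specialisation preserves linear equivalence. Hence~(ii) holds for~$X$.
Now let $D\neq D'$ be effective divisors of degree at most~$d$ on~$X_N$ such that the class of $D-D'$ is torsion, and let $\bar D,\bar D'$ be their specialisations.
If this class is nonzero, then so is that of $\bar D-\bar D'$, because specialisation is injective on torsion in residue characteristic~$0$.
If it is zero, then $h^0(\bar X_N,\bar D)\geq 2$ by semicontinuity, so~$\bar D$ is linearly equivalent to another effective divisor. Both cases contradict~(i) for~$\bar X$.
\end{proof}

\begin{rmks}
(i) Theorem~\ref{thmzero} is of course false in genus~$1$. Correspondingly, for a group of rank~$2$ the best constant in Lemma~\ref{lemtorus} is of the order of~$\log N$,
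which is also the size of the contribution of the places dividing~$N$.

(ii) Every affine hyperbolic curve in characteristic~$0$ has a finite \'etale cover whose compactification has genus $\geq 2$. By Theorem~\ref{thmzero}, it also has one whose compactification
has no nontrivial torsion packet. In particular, every subgroup of finite index of $\mathrm{SL}_2(\Z)$ contains a subgroup of finite index for which the conclusion of the Manin--Drinfeld theorem
fails for every pair of distinct cusps.

(iii) Suppose that~$X$ is defined over a number field~$k$. Let~$N$ be a large prime power and~$J_N$ the Jacobian of~$X_N$.
By the Mordell--Weil theorem, $J_N(L)\otimes_\Z\Q$ injects into $H^1(L,V_\ell J_N)$ for every finite extension~$L/k$ and every prime~$\ell$.
Theorem~\ref{thmzero} thus shows that the Galois sections attached to distinct points of~$X_N(L)$ remain non-conjugate
after the geometric fundamental group of~$X_N$ is replaced by the $\Q_\ell$-vector space~$V_\ell J_N$.
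\end{rmks}

\section{Frobenius elements, character sums and positive characteristic}
\label{secp}

Let~$X$ now be a curve of genus $\geq 2$ over an algebraically closed field~$K$ of characteristic $p>0$, and let $x_1,x_2\in X(K)$ be distinct.
The other question of~\cite[\S1.4]{bresciani} reads as follows.

\begin{question}
\label{qp}
Given $n\geq 2$, is there a connected finite \'etale cover $Z\to X$ such that $m([z_1]-[z_2])$ is not principal, for all $z_1,z_2\in Z(K)$ above $x_1,x_2$ and all~$m$ prime to~$n$?
\end{question}

A positive answer for one prime factor of~$n$ gives a positive answer for~$n$. The next theorem therefore settles Question~\ref{qp} whenever~$n$ is not a power of~$p$.

\begin{thm}
\label{thmp}
Let~$\ell\neq p$ be a prime number. There is a connected finite \'etale cover $Z\to X$ such that, for all $z_1,z_2\in Z(K)$ above $x_1,x_2$,
the order of $[z_1]-[z_2]$ in~$\Pic(Z)$ is infinite or divisible by~$\ell$.
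\end{thm}

The proof uses a family of ramified covers built by the method of Kodaira and Parshin (see~\cite{parshin}).
Its last step is a Fourier inversion on the group of rational points of a Jacobian over a finite field, an idea which appears in the work of Booher and Voloch~\cite{bv}
on recovering a curve from its $L$-functions. We begin with a classical consequence of Hilbert's Theorem~90.

\begin{lem}
\label{lem90}
Let~$Z$ be a curve over~$K$ and~$s$ an automorphism of~$Z$ of order~$\ell$ without fixed points. If $z\in Z(K)$ and $m([sz]-[z])$ is principal, then~$\ell$ divides~$m$.
\end{lem}

\begin{proof}
Let $\dv(f)=m([sz]-[z])$. The norm of~$f$ under the group generated by~$s$ has trivial divisor, so after scaling~$f$ we may assume that it is~$1$.
Then $f=s(f')/f'$ for some $f' \in K(Z)^\star$. The divisor $m[z]-\dv(f')$ is invariant under~$s$ and has degree~$m$. All orbits of~$s$ have~$\ell$ elements, so~$\ell$ divides~$m$.
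\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmp}]
As in the proof of Theorem~\ref{thmzero}, there is a valuation ring of~$K$ with residue field~$\overline\F_p$ over which~$X$ has a smooth projective model and~$x_1,x_2$ extend to disjoint sections.
This ring is henselian, since~$K$ is algebraically closed. Every connected finite \'etale cover of the special fibre therefore lifts to the model \cite[Tag~0A48]{stacks},
and the generic fibre of the lift is connected. Since specialisation preserves linear equivalence, we may assume that $K=\overline\F_p$.

Let $\widetilde X\to X$ be a universal pro-finite \'etale cover. For closed points $\tilde x,\tilde x'$ of~$\widetilde X$, write $\tilde x\sim\tilde x'$ if,
on every finite intermediate cover, the difference of their images has order prime to~$\ell$ in the Picard group. This is an equivalence relation.
Suppose that the theorem is false. On every finite intermediate cover, the pairs $(z_1,z_2)$ above $(x_1,x_2)$ such that $[z_1]-[z_2]$ has order prime to~$\ell$ then form a nonempty finite set.
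These sets form an inverse system, whose limit is nonempty. So there are points $\tilde x_1\sim\tilde x_2$ above~$x_1$ and~$x_2$. We shall derive a contradiction.

Let $Y\to X$ be an intermediate cover which is cyclic of degree~$\ell$, and let~$\gamma$ generate its Galois group.
Let $\rho\colon Y'\to Y$ be the maximal abelian intermediate cover of~$Y$ of exponent~$\ell$. Denote by $y_i\in Y$ and $y'_i\in Y'$ the images of~$\tilde x_i$.
The graphs $D_1,D_2\subset Y'\times Y$ of~$\rho$ and of~$\gamma\rho$ are disjoint. Let~$U$ be the complement of their union and $f\colon U\to Y'$ the first projection.

The divisor $D_1-D_2$ is the pullback by $\rho\times\mathrm{id}$ of a divisor on $Y\times Y$ which has degree~$0$ on the fibres of the first projection.
Moreover~$\rho^\star$ vanishes on $H^1(Y,\Z/\ell\Z)$ and on $H^2(Y,\Z/\ell\Z)$. By the K\"unneth formula, the class of $D_1-D_2$ in $H^2(Y'\times Y,\mu_\ell)$ is zero.
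Hence the line bundle $\cO(D_1-D_2)$ has an $\ell$th root. Such a root defines a $\mu_\ell$-torsor over~$U$, and so a rank one $\overline\Q_\ell$-sheaf~$\chi$ of order~$\ell$.
Let~$\chi_i$ be its restriction to $f^{-1}(y'_i)=Y\setminus\{y_i,\gamma y_i\}$. It is ramified at both~$y_i$ and~$\gamma y_i$. As $x_1\neq x_2$,
\begin{equation}
\label{ramified}
\text{$\chi_1$ is ramified at $y_1$, while $\chi_2$ is not.}
\end{equation}

Let~$J_Y$ be the Jacobian of~$Y$. The classes of $[y_1]-[y_2]$ and $[\gamma y_1]-[\gamma y_2]$ generate a finite subgroup~$\Lambda$ of $J_Y(\overline\F_p)$.
Fix models of $X$, $Y$, $Y'$, of the maps between them, of~$\gamma$ and of the torsor over a finite field which contains~$\mu_\ell$ and over which~$y_1'$ and~$y_2'$ are rational.
Let~$\F_q$ be any finite extension of this field, and indicate the models over~$\F_q$ by a subscript~$0$.
For $b\in Y_0(\F_q)$, let~$\chi_i(b)$ be the trace of Frobenius on the stalk of~$\chi_i$ at~$b$, with the convention that $\chi_i(b)=0$ if $b\in\{y_i,\gamma y_i\}$.

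\begin{lem}
\label{lemsums}
Every character $\psi\colon J_Y(\F_q)\to\overline\Q_\ell^{\,\star}$ which is trivial on~$\Lambda$ satisfies
$$
\sum_{b\in Y_0(\F_q)}\chi_1(b)\,\psi([b]-[y_1])=\sum_{b\in Y_0(\F_q)}\chi_2(b)\,\psi([b]-[y_1]).
$$
\end{lem}

\begin{proof}
The group $\Aut(\widetilde X/X_0)$ preserves the relation~$\sim$. Its subgroup $\Aut(\widetilde X/Y'_0)$ is the fundamental group of~$Y'_0$.
Let~$\sigma_i$ be the Frobenius element of this subgroup which fixes~$\tilde x_i$. Then $\delta=\sigma_2^{-1}\sigma_1$ lies in the geometric fundamental group $\Aut(\widetilde X/Y')$, and
$$
\delta\tilde x_1=\sigma_2^{-1}\tilde x_1\sim\sigma_2^{-1}\tilde x_2=\tilde x_2\sim\tilde x_1 .
$$
Hence $\delta^j\tilde x_1\sim\tilde x_1$ for all~$j$. By Lemma~\ref{lem90}, no power of~$\delta$ induces an automorphism of order~$\ell$ of a finite Galois intermediate cover of~$X$.
In other words, the closed subgroup generated by~$\delta$ has order prime to~$\ell$.

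The Lang isogeny of~$J_Y$ provides a lisse rank one sheaf~$\cL_\psi$ on~$Y_0$ on which the Frobenius element at $b\in Y_0(\F_q)$ acts by $\psi([b]-[y_1])$.
The element~$\delta$ acts on $\rho^\star\cL_\psi$ by $\psi([y_1]-[y_2])=1$, and on $(\gamma\rho)^\star\cL_\psi$ by $\psi([\gamma y_1]-[\gamma y_2])=1$.

Let~$\cO$ be the ring of integers of a finite extension of~$\Q_\ell$ containing the values of~$\chi$ and~$\psi$, and let~$\mathfrak m$ be its maximal ideal. A bar will denote reduction modulo~$\mathfrak m$.
Regard $\cF=\chi\otimes\pr_2^\star\cL_\psi$ as a lisse sheaf of free $\cO$-modules on~$U_0$. It is tamely ramified along the divisor $D_1\cup D_2$, which is finite and \'etale over~$Y'$.
The sheaves $R^jf_!\cF$ and $R^jf_!\bar\cF$ are therefore lisse on~$Y'_0$, by a theorem of Deligne (see~\cite[Cor.~2.1.2]{laumon}).

The $\ell$th roots of unity are congruent to~$1$ modulo~$\mathfrak m$, so~$\bar\cF$ is the restriction to~$U_0$ of $\pr_2^\star\bar\cL_\psi$.
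Consider the long exact sequence attached to the open set~$U$ and its complement $D_1\cup D_2$. It exhibits $R^jf_!\bar\cF$ as an extension of a subsheaf of the geometrically constant sheaf
$R^j\pr_{1\star}\pr_2^\star\bar\cL_\psi$ by a quotient of $\rho^\star\bar\cL_\psi\oplus(\gamma\rho)^\star\bar\cL_\psi$.
As~$\delta$ acts trivially on both, it acts unipotently on $R^jf_!\bar\cF$, and hence on its subsheaf $(R^jf_!\cF)/\mathfrak m$.
An automorphism of a finitely generated $\cO$-module which is unipotent modulo~$\mathfrak m$ topologically generates a pro-$\ell$ group.
By the first paragraph, $\delta$ must then act trivially on $R^jf_!\cF$.

Thus~$\sigma_1$ and~$\sigma_2$ have the same trace on $R^jf_!\cF\otimes_\cO\overline\Q_\ell$ for every~$j$.
By proper base change and the Grothendieck--Lefschetz trace formula, the alternating sums of these traces are the two sides of the required identity.
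\end{proof}

Let~$T$ be the set of points $b\in Y(\overline\F_p)$ such that the class of $[b]-[b']$ lies in~$\Lambda$ for some $b'\neq b$. This set is finite.
Indeed, suppose that $[b]-[b']$ and $[c]-[c']$ are linearly equivalent, with $b\neq b'$ and $b\neq c$. Then $[b]+[c']$ and $[c]+[b']$ are distinct linearly equivalent divisors of degree~$2$,
so~$Y$ is hyperelliptic and~$c$ is the conjugate of~$b'$. Each element of~$\Lambda$ thus accounts for at most two points of~$T$.

By Lemma~\ref{lemsums} and Fourier inversion on $J_Y(\F_q)/\Lambda$, the function $b \mapsto \chi_1(b)-\chi_2(b)$ sums to zero over every fibre of the map
$$
Y_0(\F_q)\longrightarrow J_Y(\F_q)/\Lambda,\qquad b\longmapsto[b]-[y_1].
$$
A point outside~$T$ is alone in its fibre. Hence $\chi_1(b)=\chi_2(b)$ for all $b\in Y_0(\F_q)\setminus T$.
This holds for every finite extension~$\F_q$ of our field of definition, and~$T$ does not depend on~$q$.
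By the Chebotarev density theorem, $\chi_1$ and~$\chi_2$ are isomorphic over a dense open subset of~$Y$. This contradicts~(\ref{ramified}).
\end{proof}

\begin{rmks}
(i) The cover in Theorem~\ref{thmp} is obtained by a compactness argument. Unlike the one in Theorem~\ref{thmzero}, it is not explicit, and it depends on~$x_1$ and~$x_2$.

(ii) Question~\ref{qp} remains open when~$n$ is a power of~$p$. Lemma~\ref{lem90} is valid for $\ell=p$, and so is its consequence that~$\delta$ generates a group of order prime to~$\ell$.
What is missing is a substitute for the sheaf~$\chi$, which is tamely ramified and yet trivial modulo~$\ell$.
\end{rmks}

\end{document}
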